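\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newenvironment{cproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\eps}{\epsilon}
\newcommand{\tour}{\mathrm{tour}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{The approximation threshold of tour cover\\ on unweighted graphs is two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tour cover of a connected graph is a closed walk that visits at least one endpoint of every edge. Arkin, Halld\'orsson and Hassin introduced the problem of finding a shortest tour cover in 1993 and approximated it within a factor of $3$ on unweighted graphs. This has remained essentially the best known ratio.

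We determine the approximation threshold of the unweighted problem. For every fixed $\eps>0$, we give a deterministic $(2+\eps)$-approximation algorithm that runs in linear time. In polynomial time, the ratio improves to $2+O(1/\log n)$. We also prove that approximating the problem within $2-\eps$ is Unique Games hard. The algorithm uses a depth-first search to remove long cycles, which the tour traverses once, and solves a covering problem exactly on the rest of the graph, which has small treewidth. Both bounds carry over to the continuous $1$-Tour problem of Frei, Ghazy, Hartmann, H\"orsch and Marx, who gave a $3$-approximation algorithm for it.
\end{abstract}

\section{Introduction}

Vertex cover and the traveling salesman problem (TSP) are two of the basic problems in approximation algorithms, and the {\em tour cover} problem combines them. We are given a connected graph $G=(V,E)$ with nonnegative edge weights, and we look for a closed walk of minimum weight whose vertices form a vertex cover of $G$. Such a walk models a patrol that must inspect every street of a network and can inspect a street from either end. If we ask for a tree in place of a closed walk, we obtain the {\em tree cover} problem.

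This paper is about {\em unweighted} graphs, where the cost of a walk or a tree is its number of edges. In this setting, tree cover is the connected vertex cover problem, and a $2$-approximation algorithm for it has been known since 1982. For tour cover, the best known ratio has been essentially $3$ for more than thirty years. The problem is to find the best ratio that can be achieved in polynomial time.

\subsection{Previous work on tour cover}\label{sec:prev}

Savage showed that the vertices having a child in a depth-first-search (DFS) tree form a connected vertex cover of at most twice the minimum size~\cite{Sav82}. Arkin, Halld\'orsson and Hassin introduced the tree and tour cover problems and gave the first constant-factor algorithms for general weights~\cite{AHH93}. Their ratio for tour cover is $5.5$ in general and $3$ on unweighted graphs. K\"onemann, Konjevod, Parekh and Sinha then obtained the ratio $3$ for both problems with general weights~\cite{KKPS04}, and Fujito lowered the ratio for weighted tree cover to $2$~\cite{Fuj12}. For tour cover, a minute gain is possible by using the algorithm of Karlin, Klein and Oveis Gharan~\cite{KKO22} in place of Christofides' algorithm. We know of no other improvement, even on unweighted graphs.

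More recently, Frei, Ghazy, Hartmann, H\"orsch and Marx studied tours in a continuous model, in which each edge is an interval of length one and a {\em $\delta$-tour} must come within distance $\delta$ of every point~\cite{FGHHM24}. For $\delta=1$, they used the results on tour cover to obtain a $3$-approximation algorithm.

On the side of hardness, Khot and Regev proved that vertex cover cannot be approximated within $2-\eps$ under Khot's Unique Games Conjecture~\cite{Kho02,KR08}. A recent preprint of OpenAI gives a proof of that conjecture~\cite{OAI26}.

\subsection{Choosing a cover and then touring it}\label{sec:approach}

The natural approach to tour cover has two stages: choose a vertex cover, and then find a tour through it. The losses of the two stages multiply. For example, we can take Savage's tree and traverse each of its edges twice, which gives the ratio $2\cdot 2=4$. The algorithm of K\"onemann et al.\ loses a factor of $2$ when it rounds a linear program to a vertex cover, and a factor of $3/2$ when it tours this cover. Even a proof of the $4/3$ conjecture for metric TSP would bring this analysis down only to $8/3$.

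To reach the ratio $2$, we must avoid paying for both stages in the same part of the graph. There are two situations in which this is possible. On a long cycle, we can afford to visit every vertex, since each vertex cover contains at least half of them, and the cycle is already a tour. In a graph without long cycles, we can afford to double a tree, since an optimal tree cover can be computed exactly. We show that every graph splits into parts of these two kinds, and that joining the parts costs very little.

\subsection{Our contribution}

For every integer $K\ge 3$, we give a deterministic algorithm that computes a tour cover of length at most $2+8/K$ times the optimum, in time $O(m)+2^{O(K)}n$ on a graph with $n$ vertices and $m$ edges (Theorem~\ref{thm:main}). This yields the ratio $2+\eps$ in linear time and the ratio $2+O(1/\log n)$ in polynomial time. The guarantee holds even against the size of an optimal {\em tree} cover.

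We then show that the constant $2$ is best possible: under the Unique Games Conjecture, it is NP-hard to approximate unweighted tour cover within $2-\eps$ (Theorem~\ref{thm:hard}). Given the proof in~\cite{OAI26}, this lower bound requires only $\mathrm{P}\ne\mathrm{NP}$. The hardness of vertex cover does not immediately give this result, because a small cover need not have a short tour. If the cover is an independent set, for instance, a closed walk needs two edges for each of its vertices. We therefore construct instances in which the small cover is a disjoint union of long cycles.

Several of our tools are classical. Removing subgraphs on which every solution pays a fixed fraction is the local-ratio method of Bar-Yehuda and Even~\cite{BE85}. The fact that a DFS finds either a long cycle or a tree decomposition of small width goes back to Fellows and Langston~\cite{FL89}; see also~\cite{Bod93}. Joining cycles by a doubled tree is a standard step in algorithms for TSP on graphs, as in~\cite{Vis12}. Our reduction is a variant of those of Khot and Regev~\cite{KR08} and of Dinur, Mossel and Regev~\cite{DMR09}, and its soundness analysis follows the latter. What is new in the algorithm is the way these tools are combined, through a subproblem that leaves the cycles unconnected to one another. What is new in the reduction is the short tour in the completeness case.

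\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the lower bound on the length of a tour that we use. In Section~\ref{sec:tw}, we treat graphs of small treewidth and introduce the subproblem that we solve exactly. In Section~\ref{sec:gen}, we give the algorithm for general graphs. Section~\ref{sec:hard} proves the matching hardness result, and Section~\ref{sec:variants} transfers both results to $1$-tours and to two other variants.

\section{Preliminaries: Notation and definitions}\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge 2$ vertices and $m$ edges. For $S\subseteq V$, we write $G[S]$ for the subgraph induced by $S$, and $G-S$ for $G[V\setminus S]$. The length of a walk is the number of its edges, counted with repetition. A single vertex is a closed walk of length zero.

\subsection{Tour covers and tree covers}

\begin{definition}
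A {\em tour cover} of $G$ is a closed walk whose vertices form a vertex cover of $G$. We denote the minimum length of a tour cover by $\tour(G)$.
\end{definition}

\begin{definition}
A vertex cover $X$ of $G$ is {\em connected} if $G[X]$ is connected. We denote the minimum of $|X|-1$ over all connected vertex covers $X$ by $\tree(G)$.
\end{definition}

Thus, $\tree(G)$ is the number of edges in an optimal tree cover. The edges of a walk contain a spanning tree of the vertices that it visits, and doubling a tree gives a closed walk. This proves the following fact.

\begin{fact}\label{fact:sandwich}
$\tree(G)\le\tour(G)\le 2\cdot\tree(G)$.
\end{fact}

We will also use the well-known observation that a vertex cover with few components is cheap to connect.

\begin{lemma}\label{lem:connect}
Let $Y$ be a vertex cover of $G$ such that $G[Y]$ has $p$ components. In linear time, we can find a connected vertex cover $Y'\supseteq Y$ with $|Y'\setminus Y|\le p-1$.
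\end{lemma}

\begin{proof}
Contract each component of $G[Y]$ to a node. Since $V\setminus Y$ is independent, the result is a connected bipartite graph, with the $p$ contracted nodes on one side and $V\setminus Y$ on the other. Take a spanning tree of this graph, rooted at a contracted node, and delete the leaves that belong to $V\setminus Y$. Each remaining vertex of $V\setminus Y$ has a child, which is a contracted node other than the root. Distinct vertices have distinct children, so at most $p-1$ vertices of $V\setminus Y$ remain. We add them to $Y$.
\end{proof}

\subsection{Tree decompositions and Steiner trees}

A {\em tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called {\em bags}, with two properties: the endpoints of each edge lie together in some bag, and the bags containing any given vertex form a nonempty subtree. Its {\em width} is the size of a largest bag minus one. Our decompositions have linearly many bags. The algorithm relies on the following result of Bodlaender, Cygan, Kratsch and Nederlof.

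\begin{lemma}{\bf\cite{BCKN15}}\label{lem:steiner}
Given a graph on $n'$ vertices with positive integer edge weights, a set of terminals, and a tree decomposition of width $w$, a minimum weight tree containing all terminals can be computed deterministically in time $2^{O(w)}n'$.
\end{lemma}

As usual, arithmetic on weights takes constant time. All weights in this paper are at most $n$.

\section{Graphs of small treewidth}\label{sec:tw}

We begin with the part of the problem that can be solved exactly. Suppose that we have already decided to visit a nonempty set $U$ of vertices. We must still cover the edges of $G-U$, and we must be able to reach the vertices chosen for this purpose.

\begin{definition}\label{def:anchored}
Let $\emptyset\ne U\subseteq V$. A set $S\subseteq V\setminus U$ is a {\em $U$-anchored cover} if
\begin{enumerate}[(i)]
\item $S$ is a vertex cover of $G-U$, and
\item every component of $G[S]$ contains a vertex with a neighbor in $U$.
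\end{enumerate}
\end{definition}

Since $G$ is connected, $V\setminus U$ is a $U$-anchored cover. The definition does not ask $S$ to connect different vertices of $U$ to one another. This is why the treewidth of $G-U$ will be all that matters, however large $U$ is.

\begin{lemma}\label{lem:restrict}
If $X$ is a connected vertex cover of $G$ and $X\cap U\ne\emptyset$, then $X\setminus U$ is a $U$-anchored cover.
\end{lemma}

\begin{proof}
Every edge of $G-U$ has an endpoint in $X$, and hence in $X\setminus U$. A component of $G[X\setminus U]$ does not contain all of $X$. As $G[X]$ is connected, some edge joins this component to another vertex of $X$, and that vertex must lie in $U$.
\end{proof}

\begin{lemma}\label{lem:exact}
Given $U$ and a tree decomposition of $G-U$ of width at most $w$, a minimum $U$-anchored cover can be computed in time $O(m)+2^{O(w)}n$.
\end{lemma}

\begin{proof}
Let $m'$ be the number of edges of $G-U$. If $m'=0$, we return the empty set. Otherwise, we build a weighted graph $G'$ from $G-U$ as follows. We add a vertex $\rho$ and join it to each vertex that has a neighbor in $U$. These edges and the edges of $G-U$ have weight $1$. For each edge $e=uv$ of $G-U$, we also add a vertex $z_e$ and join it to $u$ and $v$ by edges of weight $n$. The terminals are $\rho$ and the vertices $z_e$.

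If $S$ is a $U$-anchored cover, then $G'[S\cup\{\rho\}]$ is connected by (ii), so it has a spanning tree of weight $|S|$. By (i), we can attach each $z_e$ to this tree as a leaf. This gives a Steiner tree of weight $nm'+|S|<n(m'+1)$.

Conversely, consider a minimum Steiner tree. Each $z_e$ is incident to an edge of this tree, and by the preceding bound the tree has at most $m'$ edges of weight $n$. Hence, every $z_e$ is a leaf. Deleting these leaves gives a tree on $S\cup\{\rho\}$ for some $S\subseteq V\setminus U$. The set $S$ contains the neighbor of each $z_e$ in the Steiner tree, which gives (i), and the connectivity of the remaining tree gives (ii). The weight of the Steiner tree is $nm'+|S|$. It follows that $S$ is a minimum $U$-anchored cover.

To obtain a tree decomposition of $G'$, add $\rho$ to every bag and, for each edge $e=uv$ of $G-U$, attach the new bag $\{u,v,z_e\}$ to a bag containing $u$ and $v$. The width is at most $w+1$. A graph with a decomposition of width $w$ has at most $w$ times as many edges as vertices, so $G'$ has $O(wn)$ vertices. We can now apply Lemma~\ref{lem:steiner}.
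\end{proof}

As a special case, we recover the known fact that the ratio $2$ is achievable when the whole graph has small treewidth.

\begin{corollary}\label{cor:tw}
Given a tree decomposition of $G$ of width $w$, a tour cover of length $2\cdot\tree(G)$ can be computed in time $2^{O(w)}n$.
\end{corollary}

\begin{proof}
Fix an edge. For each of its endpoints $r$, compute a minimum $\{r\}$-anchored cover $S$. The set $S\cup\{r\}$ is a connected vertex cover. One of the two choices of $r$ belongs to a minimum connected vertex cover, and for this choice $|S|=\tree(G)$ by Lemma~\ref{lem:restrict}. Double a spanning tree of $G[S\cup\{r\}]$.
\end{proof}

\section{General graphs}\label{sec:gen}

We now drop the assumption on treewidth. Fix an integer $K\ge 3$, and call a cycle {\em long} if it has at least $K$ vertices. We will put a family of disjoint long cycles into the set $U$, so that $G-U$ has small treewidth.

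\subsection{Removing long cycles}\label{sec:dfs}

\begin{lemma}\label{lem:dfs}
Given a graph $H$ with at most $n$ vertices and $m$ edges, we can find in time $O(m+Kn)$ vertex-disjoint long cycles $C_1,\dots,C_h$ (possibly $h=0$) and a tree decomposition of $H-\bigcup_i V(C_i)$ of width at most $K-2$.
\end{lemma}

\begin{proof}
We run a depth-first search with one additional rule. The search keeps a stack, which is a path in $H$. If the top vertex has an unvisited neighbor, we push that neighbor. If it has none, we pop the top vertex and call it {\em finished}. If the stack is empty, we push any unvisited vertex.

The additional rule is applied immediately after a vertex $v$ is pushed. We check whether $v$ has a neighbor $u$ that lies at least $K-1$ positions below it on the stack. If so, the part of the stack from $u$ to $v$ forms a long cycle with the edge $vu$. We record this cycle, pop all of its vertices, and call them {\em deleted}. The search then continues from the new top of the stack.

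Every vertex is pushed once, and it ends up either finished or deleted. The recorded cycles are therefore disjoint, and the finished vertices are exactly those on no recorded cycle. The search takes linear time. Let $D$ be the rooted forest on all vertices of $H$ in which the parent of $v$ is the vertex directly below $v$ when $v$ is pushed. At all times, the stack is a path in $D$ that starts at a root.

\begin{claim}\label{clm:short}
Let $uv$ be an edge between two finished vertices, where $u$ was pushed before $v$. Then $u$ is an ancestor of $v$ in $D$, at distance at most $K-2$.
\end{claim}

\begin{cproof}
Since $u$ is not deleted, it stays on the stack until it has no unvisited neighbor. Thus, $v$ is pushed while $u$ is on the stack, and $u$ is an ancestor of $v$. If their distance in $D$ were at least $K-1$, the additional rule would have deleted $v$.
\end{cproof}

For each vertex $v$ of $D$, whether finished or deleted, let the bag $B_v$ consist of the finished vertices among $v$ and its ancestors at distance at most $K-2$. Then $|B_v|\le K-1$. By Claim~\ref{clm:short}, each edge between finished vertices lies in the bag of its later endpoint. A finished vertex $u$ lies in the bags of $u$ and of its descendants at distance at most $K-2$, and these form a subtree of $D$. Joining the trees of $D$ arbitrarily into one tree gives the required decomposition.
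\end{proof}

\subsection{Building the tour}\label{sec:build}

For a given vertex $r\in V$, we build a closed walk $W_r$ by the steps in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{enumerate}
\item Apply Lemma~\ref{lem:dfs} to $G-\{r\}$ to obtain long cycles $C_1,\dots,C_h$. Let $U$ consist of $r$ and the vertices of these cycles.
\item Compute a minimum $U$-anchored cover $S$ by Lemma~\ref{lem:exact}.
\item Extend $Y=U\cup S$ to a connected vertex cover $Y'$ by Lemma~\ref{lem:connect}.
\item In $G[Y']$, contract each cycle $C_i$ to a node, and find a spanning tree $Q$ of the resulting graph.
\item Take each edge of $C_1,\dots,C_h$ once and each edge of $Q$ twice. Let $W_r$ be an Euler tour of this multigraph on $Y'$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{Constructing the closed walk $W_r$.}\label{fig:alg}
\end{figure}

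Let $L=\sum_{i=1}^h|V(C_i)|$ denote the total length of the cycles.

\begin{lemma}\label{lem:upper}
The walk $W_r$ is a tour cover of length at most $L+2|S|+4h$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:anchored}, the set $Y$ is a vertex cover of $G$, and every component of $G[Y]$ meets $U$. Each component thus contains $r$ or one of the $h$ cycles, so there are at most $h+1$ components. Step 3 therefore adds at most $h$ vertices.

The contracted graph in Step 4 is connected. Its nodes are $r$, the $h$ cycles, the vertices of $S$ and the added vertices. Hence, $Q$ has at most $|S|+2h$ edges. The multigraph in Step 5 is connected, spans $Y'$ and has only even degrees, so it has an Euler tour. Its number of edges is at most $L+2(|S|+2h)$.
\end{proof}

\subsection{Comparing the tour with an optimal tree cover}\label{sec:compare}

The terms $L$ and $2|S|$ can be charged to disjoint parts of an optimal solution. This is the reason that only one factor of $2$ is lost.

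\begin{lemma}\label{lem:lower}
If $r$ belongs to a minimum connected vertex cover of $G$, then
\[
\frac{L}{2}+|S|\ \le\ \tree(G).
\]
\end{lemma}

\begin{proof}
Let $X$ be a minimum connected vertex cover containing $r$. Since $X$ covers the edges of $C_i$, it contains at least half of the vertices of $C_i$. The cycles are disjoint and avoid $r$, so $|X\cap U|\ge 1+L/2$. By Lemma~\ref{lem:restrict}, the set $X\setminus U$ is a $U$-anchored cover, so $|X\setminus U|\ge|S|$. Adding these inequalities gives $\tree(G)+1=|X|\ge 1+L/2+|S|$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $K\ge 3$, there is a deterministic algorithm that runs in time $O(m)+2^{O(K)}n$ and computes a tour cover of $G$ of length at most
\[
\Big(2+\frac{8}{K}\Big)\tree(G)\ \le\ \Big(2+\frac{8}{K}\Big)\tour(G).
\]
\end{theorem}

\begin{proof}
Fix an edge of $G$, compute $W_r$ for each of its two endpoints $r$, and return the shorter walk. The running time follows from Lemmas~\ref{lem:connect}, \ref{lem:exact} and~\ref{lem:dfs}.

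One of the two endpoints belongs to a minimum connected vertex cover, and we consider the run for this endpoint. The cycles are long, so $h\le L/K$. Lemma~\ref{lem:lower} gives $L+2|S|\le 2\cdot\tree(G)$, and in particular $h\le 2\cdot\tree(G)/K$. By Lemma~\ref{lem:upper}, the length of $W_r$ is at most
\[
L+2|S|+4h\ \le\ 2\cdot\tree(G)+\frac{8}{K}\cdot\tree(G).
\]
The second inequality in the theorem is Fact~\ref{fact:sandwich}.
\end{proof}

Taking $K=\max\{3,\lceil 8/\eps\rceil\}$ or $K=\max\{3,\lceil\log_2 n\rceil\}$ gives the following.

\begin{corollary}\label{cor:main}
Unweighted tour cover can be approximated within $2+\eps$ in linear time for every fixed $\eps>0$, and within $2+O(1/\log n)$ in polynomial time.
\end{corollary}

\section{A matching lower bound}\label{sec:hard}

In this section, we prove the following theorem.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. For every $\eps>0$, given a connected graph $G$ and a number $b>0$, it is NP-hard to distinguish between $\tour(G)\le b$ and $\tree(G)>(2-\eps)b$. In particular, it is NP-hard to approximate unweighted tour cover within $2-\eps$.
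\end{theorem}

\subsection{Label cover and influences}

We need two known results. An instance of {\em unique label cover} consists of a graph $(N,F)$, a label set $[R]=\{1,\dots,R\}$, and a permutation $\pi_{uv}$ of $[R]$ for each edge $uv\in F$, where $\pi_{vu}=\pi_{uv}^{-1}$. The following strong form of the Unique Games Conjecture is due to Khot and Regev. We use the formulation of Dinur, Mossel and Regev, who call it the $1\leftrightarrow 1$ conjecture and derive it from Khot's original conjecture.

\begin{lemma}{\bf\cite{KR08,DMR09}}\label{lem:ug}
Assume the Unique Games Conjecture. For every $\zeta\in(0,1/2)$ and every integer $\ell\ge 1$, there is an $R$ such that it is NP-hard to distinguish the following cases for unique label cover with label set $[R]$.
\begin{description}
\item[Yes:] There are a set $N_0\subseteq N$ with $|N_0|\ge(1-\zeta)|N|$ and a labeling $\lambda:N_0\to[R]$ such that $\pi_{uv}(\lambda(u))=\lambda(v)$ for every edge $uv$ inside $N_0$.
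\item[No:] There is no set $N_1\subseteq N$ with $|N_1|\ge\zeta|N|$ whose vertices can be given lists $\Lambda(u)\subseteq[R]$ of size at most $\ell$ such that $\pi_{uv}(\Lambda(u))\cap\Lambda(v)\ne\emptyset$ for every edge $uv$ inside $N_1$.
\end{description}
\end{lemma}

We may assume that $R\ge2$, since every instance with one label is a Yes instance.

The second result concerns functions on $\Z_q^R$ with the uniform measure. Write $\langle f,g\rangle=\E[fg]$. The {\em degree-$k$ influence} of coordinate $i$ on $f$ is
\[
\Inf_i^{\le k}(f)=\sum_{\alpha}|\hat f(\alpha)|^2,
\]
where the sum is over the Fourier coefficients indexed by vectors $\alpha\in\Z_q^R$ that have $\alpha_i\ne0$ and at most $k$ nonzero coordinates. Permuting the coordinates of $f$ permutes its influences. If $f$ takes values in $[0,1]$, then Parseval's identity gives
\begin{equation}\label{eq:inf}
\sum_{i=1}^R\Inf_i^{\le k}(f)\ \le\ k.
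\end{equation}

\begin{lemma}{\bf\cite{DMR09}}\label{lem:dmr}
Let $T$ be a symmetric Markov operator on $\Z_q$ such that $1$ is a simple eigenvalue and $-1$ is not an eigenvalue. For every $\gamma>0$, there are $\eta>0$ and an integer $k$ such that the following holds for all $R$. If $f,g:\Z_q^R\to[0,1]$ satisfy $\E[f]\ge\gamma$, $\E[g]\ge\gamma$ and $\langle f,T^{\otimes R}g\rangle=0$, then some coordinate $i$ has both $\Inf_i^{\le k}(f)\ge\eta$ and $\Inf_i^{\le k}(g)\ge\eta$.
\end{lemma}

This is a special case of Theorem 3.1 in the arXiv version of~\cite{DMR09}. The Gaussian lower bound on $\langle f,T^{\otimes R}g\rangle$ in that theorem is bounded away from zero when both means are at least $\gamma$.

\subsection{The reduction}

Fix an odd integer $q=2a+1\ge 5$, and let $A=\{1,\dots,a\}\subset\Z_q$.

\begin{definition}
Two elements of $\Z_q$, possibly equal, are {\em compatible} if they do not both belong to $A$.
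\end{definition}

\begin{fact}\label{fact:shift}
For every $s\in\Z_q$, the elements $s$ and $s+a$ are compatible.
\end{fact}

Indeed, adding $a$ maps $A$ to $\{a+1,\dots,2a\}$, which is disjoint from $A$.

Let $T$ be the Markov operator that moves from $s$ to $s+a$ or to $s-a$, each with probability $1/2$. Since $a$ generates $\Z_q$, this is the simple random walk on a cycle of odd length, so it satisfies the hypothesis of Lemma~\ref{lem:dmr}. Let $\eta$ and $k$ be given by that lemma for $\gamma=1/q$. We start from an instance of Lemma~\ref{lem:ug} with $\zeta=1/q$ and $\ell=\lceil k/\eta\rceil$.

The graph $G_0$ has vertex set $N\times\Z_q^R$ and two kinds of edges.
\begin{enumerate}[(i)]
\item For each $uv\in F$, we join $(u,x)$ to $(v,y)$ if $x_i$ and $y_{\pi_{uv}(i)}$ are compatible for all $i\in[R]$.
\item For each $u\in N$ and $x\ne y$, we join $(u,x)$ to $(u,y)$ if $x_i$ and $y_i$ are compatible for all $i\in[R]$.
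\end{enumerate}
Let $n_0=|N|q^R$ be the number of vertices of $G_0$. We obtain the connected graph $G$ by adding a vertex $v_0$ adjacent to all vertices of $G_0$. Since $q$ and $R$ are constants, the construction takes polynomial time.

\subsection{Completeness and soundness}

In the Yes case, the edges of the second kind allow us to tour a small vertex cover with almost no repetition.

\begin{lemma}\label{lem:yes}
In the Yes case, $\tour(G)\le(1/2+2/q)\,n_0$.
\end{lemma}

\begin{proof}
Let $I=\{(u,x): u\in N_0,\ x_{\lambda(u)}\in A\}$. The set $I$ is independent. For two of its vertices $(u,x)$ and $(v,y)$ with $uv\in F$, the entries $x_{\lambda(u)}$ and $y_{\pi_{uv}(\lambda(u))}=y_{\lambda(v)}$ both lie in $A$, which rules out an edge of the first kind. For two vertices with the same $u$, coordinate $\lambda(u)$ rules out an edge of the second kind.

Let $Z=V(G_0)\setminus I$. Then $Z\cup\{v_0\}$ is a vertex cover of $G$, and
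\[
|Z|\ \le\ \Big(1-\Big(1-\frac1q\Big)\frac{q-1}{2q}\Big)n_0\ \le\ \Big(\frac12+\frac1q\Big)n_0 .
\]

\begin{claim}\label{clm:cycles}
The set $Z$ can be partitioned into cycles of $G_0$ with $q$ vertices each.
\end{claim}

\begin{cproof}
Define a map $\phi$ on $Z$ by $\phi(u,x)=(u,x')$, as follows. If $u\in N_0$, then $x'$ is obtained from $x$ by adding $a$ to every coordinate except $\lambda(u)$. If $u\notin N_0$, then we add $a$ to every coordinate. In the first case, coordinate $\lambda(u)$ is unchanged, so $\phi$ maps $Z$ to itself. Since $R\ge 2$, at least one coordinate is shifted. Since $a$ has order $q$, it follows that $\phi$ is a permutation of $Z$ all of whose orbits have size $q$.

The vertices $(u,x)$ and $(u,x')$ are joined by an edge of the second kind. In a shifted coordinate, their entries are compatible by Fact~\ref{fact:shift}. In the unchanged coordinate, if there is one, their common entry lies outside $A$ because $(u,x)\in Z$. Thus, each orbit is a cycle.
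\end{cproof}

For each of these cycles in turn, walk from $v_0$ to the cycle, pass through its $q$ vertices, and return to $v_0$. This uses $q+1$ edges per cycle and visits all of $Z\cup\{v_0\}$. Hence,
\[
\tour(G)\ \le\ \Big(1+\frac1q\Big)|Z|\ \le\ \Big(1+\frac1q\Big)\Big(\frac12+\frac1q\Big)n_0\ \le\ \Big(\frac12+\frac2q\Big)n_0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, $\tree(G)>(1-2/q)\,n_0$.
\end{lemma}

\begin{proof}
Suppose that $G_0$ has an independent set $J$ with $|J|\ge 2n_0/q$. For $u\in N$, let $f_u$ be the indicator function of $\{x:(u,x)\in J\}$, and let $N_1=\{u:\E[f_u]\ge1/q\}$. We have $|J|/n_0\le|N_1|/|N|+1/q$, so $|N_1|\ge|N|/q=\zeta|N|$. For $u\in N_1$, set
\[
\Lambda(u)=\{i\in[R]:\Inf_i^{\le k}(f_u)\ge\eta\}.
\]
By \eqref{eq:inf}, each list has size at most $k/\eta\le\ell$.

Consider an edge $uv$ inside $N_1$, and let $\pi=\pi_{uv}$. Define $g$ by $g(x)=f_v(y)$, where $y_{\pi(i)}=x_i$ for all $i$. Then $\E[g]=\E[f_v]\ge 1/q$ and $\Inf_i^{\le k}(g)=\Inf_{\pi(i)}^{\le k}(f_v)$. If $\langle f_u,T^{\otimes R}g\rangle$ were positive, there would be vertices $(u,x)$ and $(v,y)$ in $J$ with $y_{\pi(i)}=x_i\pm a$ for all $i$. By Fact~\ref{fact:shift}, they would be adjacent. The inner product is therefore zero, and Lemma~\ref{lem:dmr} gives a label $i\in\Lambda(u)$ with $\pi(i)\in\Lambda(v)$. This holds for every edge inside $N_1$, which contradicts the No case.

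Thus, every independent set of $G_0$ has fewer than $2n_0/q$ vertices. The same is true of $G$, since the only additional independent set is $\{v_0\}$ and $2n_0/q\ge2$. Every vertex cover of $G$ therefore has more than $n_0+1-2n_0/q$ vertices, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $b=(1/2+2/q)n_0$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, we have $\tour(G)\le b$ in the Yes case, and
\[
\tree(G)\ >\ \frac{1-2/q}{1/2+2/q}\cdot b\ =\ \Big(2-\frac{12}{q+4}\Big)b
\]
in the No case. Choose $q\ge 12/\eps$. The statement about approximation follows from Fact~\ref{fact:sandwich}.
\end{proof}

\section{Continuous tours and other variants}\label{sec:variants}

Theorem~\ref{thm:main} compares a tour cover with $\tree(G)$, and Theorem~\ref{thm:hard} separates $\tour(G)$ from $\tree(G)$. Both results therefore apply to any minimization problem in which a tour cover is a feasible solution whose cost is its length, and in which no solution costs less than $\tree(G)$.

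Two immediate examples are the problem of finding a shortest walk, not necessarily closed, whose vertices form a vertex cover, and the problem of finding a $2$-edge-connected multigraph with the fewest edges, made of copies of edges of $G$, whose vertices form a vertex cover. We now show that $1$-Tour is a third example.

In the model of~\cite{FGHHM24}, every edge is an interval of length one, and distances between points are measured along the edges. A tour is a closed route made of finitely many segments of edges, so it may turn around inside an edge. It is a {\em $1$-tour} if every point of every edge is within distance $1$ of it. Clearly, every tour cover is a $1$-tour.

\begin{lemma}\label{lem:cont}
Every $1$-tour of $G$ has length at least $\tree(G)$.
\end{lemma}

\begin{proof}
If $n=2$, then $\tree(G)=0$, so assume that $n\ge3$. Let $P$ be the set of points of a $1$-tour. Then $P$ contains a vertex. Otherwise, it would lie in the interior of one edge, and any vertex not on that edge would be at distance more than $1$ from $P$.

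Let $X_0$ be the set of vertices in $P$. The tour can move from one vertex to another only by crossing entire edges. The edges that it crosses thus form a connected graph on $X_0$, and they contribute at least $|X_0|-1$ to its length.

Let $X_1$ be the set of vertices outside $P$ at distance at most $1/2$ from $P$. For $u\in X_1$, a nearest point of $P$ lies in the interior of some edge $uv$. The tour contains a vertex and avoids $u$, so it enters this edge from $v$ and returns to $v$. In particular, $v\in X_0$, and the tour spends length at least $1$ in this edge. These edges are distinct for distinct $u$, and none of them has both endpoints in $X_0$. Consequently, $G[X_0\cup X_1]$ is connected, and the tour has length at least $|X_0|-1+|X_1|$.

It remains to check that $X_0\cup X_1$ is a vertex cover. If an edge has no endpoint in $X_0$, then it is disjoint from $P$. The distance from its midpoint to $P$ is then $1/2$ plus the smaller of the distances from its endpoints to $P$. This sum is at most $1$, so one endpoint belongs to $X_1$.
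\end{proof}

\begin{theorem}\label{thm:variants}
The $1$-Tour problem can be approximated within $2+\eps$ in linear time for every fixed $\eps>0$, and within $2+O(1/\log n)$ in polynomial time. Under the Unique Games Conjecture, it is NP-hard to approximate within $2-\eps$. The same statements hold for the two other variants above.
\end{theorem}

\section{Conclusions}

On unweighted graphs, tour cover has the same approximation threshold as vertex cover. Requiring the cover to be traversed by a closed walk does not raise the threshold, even though a shortest tour cover can be twice as long as an optimal tree cover.

Our algorithm approaches the ratio $2$ but does not attain it, and we leave open whether the lower-order term can be removed. This term is the cost of joining the long cycles. It cannot be absorbed in our analysis when an optimal cover contains exactly every second vertex of each cycle. One possibility would be to save an equal amount by skipping some vertices of the cycles.

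Our results do not settle the problem with general edge weights. We use unit weights in two places: to charge the length of a cycle to the vertices of the cover that lie on it, and to bound the cost of joining the cycles by their number. With general weights, joining the pieces is itself an instance of metric TSP, so the threshold may well be larger than $2$.

\end{document}
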